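\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Free fermions in a box: short proofs]{Free fermions in a box:\\ the sine kernel without resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunden, Mezzadri and O'Connell proved that, for every self-adjoint extension of the Laplacian on an interval, the Fermi projection converges strongly in the bulk to the sine projection. We derive this theorem from two one-line inequalities for powers of the Hamiltonian. No resolvent, approximation of step functions or eigenfunction asymptotics is needed. A Sobolev bound then gives locally uniform convergence of the kernels, and hence convergence to the sine process. We also give a short diagonalisation of their finite temperature matrix models on the classical compact groups, and correct the formula for $\mathrm{SO}(2n)$.
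\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
This paper gives an elementary proof of the bulk universality theorem of Cunden, Mezzadri and O'Connell~\cite[Theorem 1]{CMO}, which may be phrased as follows:

\smallskip
\emph{Whatever the quantum boundary conditions, the Fermi projection of free fermions in a box, viewed near an interior point on the scale of the mean spacing, converges to the projection defined by the sine kernel.}
\smallskip

We regard this as the main theorem of~\cite{CMO}. The other principal result of that paper, on matrix models, is treated independently in the last section.

\subsection{Scaling limits of spectral projections}
The ground state of non-interacting fermions defines a determinantal process, whose kernel is a spectral projection of the one-particle Hamiltonian. Borodin and Olshanski~\cite{BO} proposed to find the limits of such projections from the limits of the operators, and Bornemann~\cite{Bornemann} developed this idea for Sturm--Liouville operators. The proof in~\cite{CMO} is of this kind. It quotes Weidmann's theorem on generalised strong resolvent convergence~\cite{Weidmann}, Rellich's theorem on spectral projections, and a Weyl law for general boundary conditions~\cite{BE}.

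The shortest complete account of the convergence theory that we know is due to Teschl, Wang, Xie and Zhou~\cite[Lemma 2.8, Theorem 2.3, Lemma 2.11]{TWXZ}. It has three stages. Convergence on a core gives convergence of resolvents. The Stone--Weierstrass theorem leads from resolvents to continuous functions of the operators. Convergence of spectral measures then leads from continuous functions to step functions.

\begin{problem}[A direct argument]\label{prob:1}
Prove bulk universality by estimating the difference of the two projections directly.
\end{problem}

Our solution replaces all three stages by the estimate
\be
\limsup_{E\to\infty}\|P_Ef-Pf\|^2\leq\int_{\R}\min\left(\frac{|\xi|}{\pi},\frac{\pi}{|\xi|}\right)^{4m}|\hat f(\xi)|^2\,\de\xi,\qquad m=1,2,\dots,
\label{eq:key}
\ee
where $P_E$ is the rescaled Fermi projection, $P$ is the sine projection, $f\in L^2(\R)$, and $\hat f$ is its unitary Fourier transform. The right-hand side tends to zero as $m\to\infty$. The proof of~\eqref{eq:key} uses the spectral theorem, Plancherel's theorem and the density of test functions in Sobolev spaces.

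The two inequalities behind~\eqref{eq:key} are Hilbert space forms of Bernstein's inequality and of its reverse. Locating a spectrum by means of high powers is an old device, familiar from the method of moments and from real Paley--Wiener theorems~\cite{Bang}. We have not seen it used for the present theorem.

\subsection{Convergence of kernels}
Strong convergence of operators does not in general imply convergence of their kernels. For this reason, convergence to the sine process is stated in~\cite{CMO} only as an expectation.

\begin{problem}[From operators to point processes]\label{prob:2}
Deduce the convergence of the kernels without computing eigenfunctions.
\end{problem}

Bornemann~\cite[Section 1]{Bornemann} remarked that a gradient bound would suffice. In the box such a bound follows from Sobolev's inequality. What we claim here is the shortness of the argument, not the novelty of the limit. Kernel asymptotics of this type belong to the classical equiconvergence theory of Tamarkin and Stone (see~\cite{NSZ}). For smooth confining potentials they were obtained, with a rate, by Deleporte and Lambert~\cite{DL}.

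\subsection{Matrix models}
Following Moshe, Neuberger and Shapiro~\cite{MNS} and Johansson~\cite{Johansson}, the authors of~\cite{CMO} construct matrix models for fermions at positive temperature from the heat kernel on a classical group. They diagonalise these models by summing over the weight lattice and the Weyl group, one group at a time.

\begin{problem}[Diagonalisation]\label{prob:3}
Find the eigenvalue densities without these summations.
\end{problem}

We use the identification of characters with Slater determinants, which is well known in two-dimensional Yang--Mills theory~\cite{MP,Panzeri}. The calculation shows that the density stated in~\cite[Theorem 7]{CMO} for $\mathrm{SO}(2n)$ lacks a term, and it shows how to amend the model.

\medskip
The plan is the following.
\begin{itemize}
\item[(i)] Section~\ref{sec:bc} recalls the boundary conditions and counts the energy levels.
\item[(ii)] Section~\ref{sec:bulk} solves Problems~\ref{prob:1} and~\ref{prob:2}. The whole proof of the main theorem is contained in Lemma~\ref{lem:Weyl} and Section~\ref{sub:main}.
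\item[(iii)] Section~\ref{sec:T} deduces the bulk limit at finite temperature.
\item[(iv)] Section~\ref{sec:MM} solves Problem~\ref{prob:3}.
\end{itemize}

\section{Boundary conditions and energy levels}
\label{sec:bc}
The self-adjoint extensions of $-\de^2/\de x^2$ on $C_0^\infty(0,2\pi)$ are the operators $H_U$, $U\in\mathrm{U}(2)$, given by $H_U\psi=-\psi''$ on the functions $\psi\in H^2(0,2\pi)$ that satisfy
\be
\begin{pmatrix}\psi(2\pi)+i\psi'(2\pi)\\ \psi(0)-i\psi'(0)\end{pmatrix}
=U\begin{pmatrix}\psi(2\pi)-i\psi'(2\pi)\\ \psi(0)+i\psi'(0)\end{pmatrix};
\label{eq:bc}
\ee
see~\cite{AIM}. All that matters below is that~\eqref{eq:bc} consists of two linear conditions and that test functions satisfy them. Since $H^2(0,2\pi)$ embeds compactly in $L^2(0,2\pi)$, the operator $H_U$ has an orthonormal basis of eigenfunctions $\psi_k$, with eigenvalues $E_k$. Let $N(E)=N_U(E)=\#\{k\colon E_k\leq E\}$.

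The next lemma is the usual interlacing argument for finite rank perturbations.

\begin{lem}[Weyl's law]\label{lem:Weyl}
For every $U$ and $E\geq0$ we have $\bigl|N_U(E)-\lfloor2\sqrt E\rfloor\bigr|\leq2$. In particular $N_U(0)\leq2$, so $H_U$ is bounded below.
\end{lem}
\begin{proof}
Suppose that $N_U(E)>N_{U'}(E)+2$ for some $U,U'$. By counting dimensions, some finite combination $\psi\neq0$ of eigenfunctions of $H_U$ with eigenvalue at most $E$ satisfies the two boundary conditions of $H_{U'}$ and is orthogonal to all eigenfunctions of $H_{U'}$ with eigenvalue at most $E$. Then $\langle\psi,-\psi''\rangle$ is both at most $E\|\psi\|^2$ and greater than $E\|\psi\|^2$, which is absurd. So $N_U\leq N_{U'}+2$ for all $U,U'$. Now compare, in both directions, with the Dirichlet extension $H_{-I}$, whose eigenvalues are $k^2/4$, $k\geq1$.
\end{proof}

\section{Universality in the bulk}
\label{sec:bulk}
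\subsection{Convergence of the projections}
\label{sub:main}
Fix $U$ and $x_0\in(0,2\pi)$. For large $E$, the change of scale
\[
(V_{x_0,E}f)(x)=\sqrt{\frac{2\pi}{N(E)}}\,f\left(x_0+\frac{2\pi x}{N(E)}\right)
\]
maps $L^2(0,2\pi)$ unitarily onto $L^2(I_E)$, where $I_E=\frac{N(E)}{2\pi}(-x_0,2\pi-x_0)$. These intervals exhaust $\R$ as $E\to\infty$. Let $-\Delta$ be the Laplacian on the line, and put
\[
P_E=\chi_{(-\infty,E)}\bigl(V_{x_0,E}H_UV_{x_0,E}^\dagger\bigr),\qquad P=\chi_{(-\infty,\pi^2)}(-\Delta).
\]
As in~\cite{CMO}, we view $P_E$ as an orthogonal projection in $L^2(\R)$ that annihilates functions supported outside $I_E$. The operator $P$ cuts off the Fourier transform to $|\xi|<\pi$, so its kernel is
\[
K_{\sin}(x,y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\xi(x-y)}\,\de\xi=\frac{\sin(\pi(x-y))}{\pi(x-y)}.
\]

\begin{theorem}[Bulk universality~{\cite[Theorem 1]{CMO}}]\label{thm:main}
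For all $U\in\mathrm{U}(2)$ and $x_0\in(0,2\pi)$, the projections $P_E$ converge strongly to $P$ as $E\to\infty$.
\end{theorem}

We measure energy in units of the Fermi energy. High powers of the Hamiltonian then suppress everything below the Fermi level and amplify everything above it. On test functions, these powers do not feel the boundary conditions.

\begin{proof}
Put
\[
A_E=E^{-1}V_{x_0,E}H_UV_{x_0,E}^\dagger,\qquad L=-\Delta/\pi^2,\qquad a_E=N(E)^2/(4E).
\]
Then $P_E=\chi_{(-\infty,1)}(A_E)$, the operator $L$ is the Fourier multiplier $(\xi/\pi)^2$, and $A_E\varphi=a_EL\varphi$ for $\varphi\in C_0^\infty(I_E)$. By Lemma~\ref{lem:Weyl}, $a_E\to1$, and $A_E\geq-1$ for large $E$.

Fix an integer $m\geq1$ and $\varphi\in C_0^\infty(\R)$. For large $E$ the support of $\varphi$ lies in $I_E$, so $A_E^m\varphi=a_E^mL^m\varphi$. Since $|z^m|\geq1$ on $[1,\infty)$ and $|z^m|\leq1$ on $[-1,1)$, the spectral theorem gives
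\[
\|(1-P_E)\varphi\|\leq\|A_E^m\varphi\|,\qquad\|P_EA_E^m\varphi\|\leq\|\varphi\|.
\]
Therefore
\be
\limsup_{E\to\infty}\|(1-P_E)\varphi\|\leq\|L^m\varphi\|,\qquad
\limsup_{E\to\infty}\|P_EL^m\varphi\|\leq\|\varphi\|.
\label{eq:two}
\ee
Each of the four quantities in~\eqref{eq:two} is a seminorm in $\varphi$ bounded by $\|\varphi\|+\|L^m\varphi\|$. By density, \eqref{eq:two} holds for every $\varphi\in H^{2m}(\R)$.

Now let $f\in L^2(\R)$. Take $\varphi=Pf$ in the first inequality. In the second take $\varphi=L^{-m}(1-P)f$, the function whose Fourier transform is $(\pi/\xi)^{2m}\hat f(\xi)\chi_{\{|\xi|>\pi\}}$. Both belong to $H^{2m}(\R)$. Since
\[
P_Ef-Pf=P_E(1-P)f-(1-P_E)Pf
\]
and the two terms are orthogonal, we obtain
\[
\limsup_{E\to\infty}\|P_Ef-Pf\|^2\leq\|L^{-m}(1-P)f\|^2+\|L^mPf\|^2 .
\]
By Plancherel's theorem this is~\eqref{eq:key}. Let $m\to\infty$ and use dominated convergence.
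\end{proof}

\begin{rmk}
The proof is unchanged if some or all of the eigenfunctions with $E_k=E$ are included in the range of $P_E$. Thus Theorem~\ref{thm:main}, and Theorem~\ref{thm:kernel} below, also cover sums over $E_k\leq E$ and degenerate Fermi levels.
\qed
\end{rmk}

\subsection{Convergence of the point processes}
The rescaled fermions form a determinantal process on $I_E$ whose kernel is that of $P_E$, namely
\[
K_E(x,y)=\sum_{E_k<E}u_k(x)\overline{u_k(y)},\qquad u_k=V_{x_0,E}\psi_k .
\]

\begin{theorem}[The sine process]\label{thm:kernel}
For all $U\in\mathrm{U}(2)$ and $x_0\in(0,2\pi)$, we have $K_E\to K_{\sin}$ uniformly on compact subsets of $\R^2$. The rescaled fermions converge in distribution to the sine process.
\end{theorem}
\begin{proof}
Let $E$ be large and let $u$ be in the range of $P_E$. On $I_E$ we have $-u''=\pi^2a_E^{-1}A_Eu$, so $\|u''\|_{L^2(I_E)}\leq2\pi^2\|u\|$. Sobolev's inequality on a unit subinterval of $I_E$ containing $x$ gives
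\[
|u(x)|+|u'(x)|\leq C\|u\|,\qquad x\in I_E,
\]
with an absolute constant $C$. Choosing $u=\sum\overline{u_k(x)}\,u_k$ and then $u=\sum\overline{u_k'(x)}\,u_k$, we find that $\sum|u_k(x)|^2$ and $\sum|u_k'(x)|^2$ are at most $C^2$. By Cauchy--Schwarz, $K_E$ and its first partial derivatives are bounded by $C^2$ on $I_E\times I_E$.

Thus the functions $K_E-K_{\sin}$ have a common Lipschitz constant $C'$ there. Cover a given compact set by finitely many squares $J\times J'$ of side $\varepsilon$. The mean of $K_E-K_{\sin}$ over such a square is $\varepsilon^{-2}\langle\chi_J,(P_E-P)\chi_{J'}\rangle$, which tends to zero by Theorem~\ref{thm:main}. Hence $\limsup_E\sup|K_E-K_{\sin}|\leq2C'\varepsilon$ on the compact set, and $\varepsilon$ is arbitrary.

Finally, let $X_i$ be the rescaled positions and let $g$ be continuous with compact support. Then
\[
\E\prod_i(1+g(X_i))=\sum_{r\geq0}\frac1{r!}\int_{\R^r}\det[K_E(x_i,x_j)]_{i,j=1}^r\prod_{i=1}^rg(x_i)\,\de x_i .
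\]
The determinants lie in $[0,C^{2r}]$ by Hadamard's inequality, so we may pass to the limit term by term. This is convergence of the Laplace functionals.
\end{proof}

\section{The bulk at finite temperature}
\label{sec:T}
The grand canonical process at temperature $T$ and chemical potential $\mu$ has the kernel of $F_{T,\mu}(H_U)$, where $F_{T,\mu}(z)=(1+e^{(z-\mu)/T})^{-1}$. Fix $c,\lambda>0$ and write $F=F_{c,c\log\lambda}$. For $T=cE$ and $\mu=cE\log\lambda$ the rescaled operator is $F(A_E)$, again extended by zero outside $I_E$.

\begin{theorem}[Cf.~{\cite[Theorem 5(ii)]{CMO}}]\label{thm:T}
For all $U\in\mathrm{U}(2)$ and $x_0\in(0,2\pi)$, the operators $F(A_E)$ converge strongly to $F(-\Delta/\pi^2)$, whose kernel is
\[
\int_0^\infty\frac{\cos(\pi(x-y)u)}{1+\lambda^{-1}e^{u^2/c}}\,\de u .
\]
\end{theorem}
\begin{proof}
For $s>0$, the proof of Theorem~\ref{thm:main} with $A_E/s$ and $L/s$ in place of $A_E$ and $L$ shows that $\chi_{(-\infty,s)}(A_E)\to\chi_{(-\infty,s)}(L)$ strongly. For $s<0$ both projections vanish when $E$ is large. Since $F(z)=\int_\R\chi_{(-\infty,s)}(z)|F'(s)|\,\de s$ and $F'$ is integrable, dominated convergence gives $F(A_E)\to F(L)$ strongly. The kernel follows by Fourier inversion with $\xi=\pi u$.
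\end{proof}

\section{Matrix models and Slater determinants}
\label{sec:MM}
\subsection{Characters of the classical groups}
Let $G$ be one of the groups in the table below. A matrix $g\in G$ has $n$ nontrivial eigenangles $x_1,\dots,x_n$. They lie in $[0,2\pi)$ in type A and in $[0,\pi]$ otherwise. To each type we attach a set $M$ of momenta and orthonormal functions $\phi_k$, $k\in M$, on that interval.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|llll}
Type & $G$ & $M$ & $\phi_k(x)$ & Weyl vector $\rho$\\ \hline\hline
A & $\mathrm{U}(n)$ & $\Z+\frac{n-1}2$ & $e^{ikx}/\sqrt{2\pi}$ & $(\frac{n-1}2,\dots,\frac{1-n}2)$\\
B & $\mathrm{SO}(2n+1)$ & $\{\frac12,\frac32,\dots\}$ & $\sqrt{2/\pi}\,\sin kx$ & $(n-\frac12,\dots,\frac12)$\\
C & $\mathrm{Sp}(2n)$ & $\{1,2,\dots\}$ & $\sqrt{2/\pi}\,\sin kx$ & $(n,\dots,1)$\\
D & $\mathrm{SO}(2n)$ & $\{0,1,\dots\}$ & $\sqrt{(2-\delta_{k0})/\pi}\,\cos kx$ & $(n-1,\dots,0)$
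\end{tabular}
\end{center}
These are the eigenfunctions for periodic (when $n$ is odd), Zaremba, Dirichlet and Neumann conditions, respectively. We identify an $n$-element set $S\subset M$ with the vector $(k_1>\dots>k_n)$ of its elements, and put $\Psi_S=\det[\phi_{k_i}(x_j)]_{i,j=1}^n$. A superscript indicates the type when necessary.

We use Weyl's integration and character formulae in the following form~\cite[Sections 24.2 and 26.2]{FH}.
\begin{itemize}
\item[(a)] Under Haar measure the eigenangles have density proportional to $|\Psi_\rho|^2$.
\item[(b)] In types A, B and C, the highest weights $\nu$ correspond bijectively to the sets $S=\nu+\rho$, and the characters are $\chi_\nu=\Psi_S/\Psi_\rho$.
\item[(c)] In type D the same holds for sets with $k_n=0$. A set with $k_n>0$ corresponds to two highest weights, $\nu+\rho=(k_1,\dots,k_{n-1},\pm k_n)$, and the two characters take the values
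\[
\chi_\pm=\frac{\Psi_S^{\mathrm D}\pm i^n\Psi_S^{\mathrm C}}{\sqrt2\,\Psi_\rho^{\mathrm D}}
\]
in some order. Conjugation by a reflection in $\mathrm{O}(2n)$ exchanges $\chi_+$ and $\chi_-$, and fixes the characters with $k_n=0$.
\end{itemize}
We also need the Cauchy--Binet formula: for summable $b_k\geq0$,
\be
\det\Bigl[\sum_{k\in M}b_k\phi_k(x_i)\overline{\phi_k(x_j)}\Bigr]_{i,j=1}^n=\sum_{\#S=n}|\Psi_S|^2\prod_{k\in S}b_k .
\label{eq:CB}
\ee

\subsection{The eigenvalue densities}
For $t>0$ the heat kernel of $G$ is the uniformly convergent series
\be
\mathcal K_t(g)=\sum_\nu d_\nu\chi_\nu(g)\,e^{-t(|\nu+\rho|^2-|\rho|^2)/2},
\label{eq:heat}
\ee
where $d_\nu$ is the dimension of the representation. The model of~\cite{CMO} is the law on $G$ whose density with respect to Haar measure is proportional to
\be
w_t(g)=\int_G\mathcal K_t(ghg^{-1}h^{-1})\,\de h .
\label{eq:model}
\ee
Put $p_t(x,y)=\sum_{k\in M}e^{-tk^2/2}\phi_k(x)\overline{\phi_k(y)}$. Up to constant factors, these are the kernels $p_t^{\mathrm A},\dots,p_t^{\mathrm D}$ of~\cite{CMO}, where $n$ is odd in type A.

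\begin{theorem}[Eigenvalues of the heat kernel models]\label{thm:MM}
Up to normalisation, the joint density of the eigenangles under~\eqref{eq:model} is
\begin{itemize}
\item[i)] $\det[p_t(x_i,x_j)]$ for $\mathrm{U}(n)$, $\mathrm{SO}(2n+1)$ and $\mathrm{Sp}(2n)$;
\item[ii)] $\det[p_t^{\mathrm D}(x_i,x_j)]+\det[p_t^{\mathrm C}(x_i,x_j)]$ for $\mathrm{SO}(2n)$;
\item[iii)] $\det[p_t^{\mathrm D}(x_i,x_j)]$ for $\mathrm{SO}(2n)$, if $h$ in~\eqref{eq:model} is averaged over $\mathrm{O}(2n)$ instead.
\end{itemize}
\end{theorem}
\begin{proof}
By Schur's lemma, the average of $hg'^{-1}h^{-1}$ over $h\in G$ acts in the representation $\nu$ as the scalar $\overline{\chi_\nu(g')}/d_\nu$. Hence
\be
d_\nu\int_G\chi_\nu(ghg'^{-1}h^{-1})\,\de h=\chi_\nu(g)\overline{\chi_\nu(g')}.
\label{eq:Schur}
\ee
Taking $g'=g$ gives $w_t\propto\sum_\nu|\chi_\nu|^2e^{-t|\nu+\rho|^2/2}$. In case i), facts (a) and (b) show that the eigenangle density is proportional to $\sum_S|\Psi_S|^2\prod_{k\in S}e^{-tk^2/2}$. This equals $\det[p_t(x_i,x_j)]$ by~\eqref{eq:CB}.

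In case ii), a set with $k_n>0$ contributes to $w_t$ through
\[
|\chi_+|^2+|\chi_-|^2=\bigl(|\Psi_S^{\mathrm D}|^2+|\Psi_S^{\mathrm C}|^2\bigr)/|\Psi_\rho^{\mathrm D}|^2 .
\]
The sets with $k_n>0$ are exactly those of type C, so~\eqref{eq:CB} gives the two determinants.

In case iii), we average~\eqref{eq:Schur} over $g'=g$ and $g'=rgr^{-1}$, where $r$ is a reflection. By (c), the terms with $k_n=0$ are unchanged, while a set with $k_n>0$ now contributes $\frac12|\chi_++\chi_-|^2=|\Psi_S^{\mathrm D}|^2/|\Psi_\rho^{\mathrm D}|^2$. Apply~\eqref{eq:CB} again.
\end{proof}

\begin{rmk}
In~\cite[Theorem 7]{CMO} the density in case ii) is given as $\det[p_t^{\mathrm D}(x_i,x_j)]$ alone. This already fails for $\mathrm{SO}(2)$. That group is abelian, so $w_t$ is constant and the angle is uniform, whereas $p_t^{\mathrm D}(x,x)$ is not constant. It fails for every $n$, because the second determinant in ii) is not identically zero but vanishes at $x_1=0$, where the first generally does not. Part iii) gives a model with the intended density. A similar sum of two determinants occurs for Brownian motion in the Weyl chamber of type D~\cite{Grabiner}.
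\qed
\end{rmk}

\subsection{Matrices of random size}
To mix different sizes, we need a set of momenta that does not depend on $n$. This is the case in types B, C and D, and in type D we use model iii). In type A, odd sizes give $M=\Z$. Even sizes cannot be left out, since the grand canonical process has an even number of points with positive probability. For even $n$ we therefore replace $|\nu+\rho|^2$ in~\eqref{eq:heat} by $|\nu+\rho+(\frac12,\dots,\frac12)|^2$. Shifting all momenta by $\frac12$ does not change $|\Psi_S|$, so the proof above shows that $w_t\geq0$ and gives i) with $M=\Z$.

\begin{theorem}[Grand canonical models; cf.~{\cite[Theorem 6]{CMO}}]\label{thm:GC}
Let $T>0$, $\mu\in\R$ and $b_k=e^{(\mu-k^2)/T}$. Choose $n\geq0$ with probability proportional to $\sum_{\#S=n}\prod_{k\in S}b_k$. Then sample a matrix from the model just described with $t=2/T$ (there are no points if $n=0$). Its eigenangles form a determinantal process with kernel
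\[
\sum_{k\in M}F_{T,\mu}(k^2)\,\phi_k(x)\overline{\phi_k(y)} .
\]
\end{theorem}
\begin{proof}
We use the standard mixture argument~\cite{HKPV}. By Theorem~\ref{thm:MM} and~\eqref{eq:CB}, the eigenangles can be generated in two steps. First choose a finite set $S\subset M$ with probability proportional to $\prod_{k\in S}b_k$. Then sample from $|\Psi_S|^2/(\#S)!$, which is the determinantal process with kernel $\sum_{k\in S}\phi_k(x)\overline{\phi_k(y)}$. In the first step the momenta are included independently, with probabilities $b_k/(1+b_k)=F_{T,\mu}(k^2)$. By~\eqref{eq:CB}, the $r$-point function is
\[
\E\sum_{R\subset S,\ \#R=r}|\Psi_R|^2=\sum_{\#R=r}|\Psi_R|^2\prod_{k\in R}F_{T,\mu}(k^2).
\]
By~\eqref{eq:CB} once more, this is the $r\times r$ determinant of the stated kernel.
\end{proof}

\end{document}
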